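\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Lp}{\mathscr{L}_S^{\epsilon}(A/E)_{\cc}}
\newcommand{\ES}{\widehat{E}^{\times}_{S,\otimes}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\drec}{drec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
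\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct proof of the plectic $p$-adic Gross--Zagier formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11G05, 11G40}

\begin{abstract}
Fornea and Gehrmann proved that plectic $p$-adic invariants are leading terms of anticyclotomic $p$-adic $L$-functions. We give a short proof of their theorem, in its original generality, by writing the $p$-adic $L$-function as a finite sum of integrals of one explicit function on a product of projective lines. The bound on the order of vanishing and the leading term can both be read off from that function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

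Consider an elliptic curve over $\Q$ with multiplicative reduction at $p$, and an imaginary quadratic field in which $p$ is inert and over which the curve has root number $-1$. In this setting Bertolini and Darmon \cite{BD98} discovered that the first derivative of the anticyclotomic $p$-adic $L$-function records a Heegner point. Over a general number field there can be $r\ge2$ such primes above $p$, and each of them forces a zero. Fornea and Gehrmann \cite{FG} showed that the $r$-th derivative then records a \emph{plectic $p$-adic invariant}, which they conjecture to come from a determinant of $r$ global points when the rank is at least $r$. The purpose of this note is to give a simpler proof of their formula.

\subsection{The p-adic Gross--Zagier formula}
Let $A_{/F}$ be a modular elliptic curve over a number field, $E/F$ a quadratic extension, and $S$ a set of $r$ primes above $p$ which are inert in $E$ and of multiplicative reduction for $A$. The signatures of $F$ and $E$ are arbitrary. Under the hypotheses of \cite{FG}, recalled in Section \ref{setup}, one has:
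\begin{itemize}
\item an anticyclotomic $p$-adic $L$-function $\Lp\in\Z_p\llbracket\G_{\cc,S}\rrbracket$, where $\epsilon$ is a choice of signs at infinity and $\G_{\cc,S}$ is the Galois group of the tower of narrow ring class fields of conductors $\cc\prod_{\p\in S}\p^n$;
\item a plectic invariant $\mathrm{Q}_A^\chi\in\big(\bigotimes_{\p\in S}\widehat{E}_\p^\times\big)\otimes_\Z\Qbar$ for each character $\chi$, with $\chi_\infty=\epsilon$, of the Galois group $\G_\cc$ of the bottom layer.
\end{itemize}
Write $I$ for the kernel of $\Z_p\llbracket\G_{\cc,S}\rrbracket\to\Z_p[\G_\cc]$, and $[a]$ for the Artin symbol of an idele $a$, viewed in the group ring. The two objects are compared by means of the map
\[
\drec_S\colon\bigotimes_{\p\in S}\widehat{E}_\p^\times\too I^r/I^{r+1},\qquad \bigotimes_{\p\in S}a_\p\longmapsto\prod_{\p\in S}\big([a_\p]-1\big).
\]

\begin{thmx}[Theorem \ref{GZ}]\label{thmA}
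The element $\Lp$ belongs to $I^r$. If $\chi\colon\G_\cc\to\Qbar^\times$ is a character with $\chi_\infty=\epsilon$, then its image $\chi\big(\partial^r\Lp\big)$ in $I^r/I^{r+1}\otimes_\chi\Qbar$ satisfies
\[
2^r\cdot\chi\big(\partial^r\Lp\big)=\drec_S\big(\mathrm{Q}_A^\chi\big).
\]
\end{thmx}

\noindent The formula is (\cite{FG}, Theorem A). The first assertion is due to Bergunde and Gehrmann (\cite{BG}, Theorem 5.5), and is reproved here along the way.

\subsection{The integrand function}
Let $\tau_\p,\bar\tau_\p$ be the fixed points of the torus $T_\p=E_\p^\times/F_\p^\times$ on $\PP(E_\p)$. Plectic invariants are built from integrals of the functions $(z-\tau_\p)/(z-\bar\tau_\p)$ over $\PP(F_\p)$. The numerator $z-\tau_\p$ alone has a pole at infinity. Modulo $F_\p^\times$, however, the pole disappears, and $z\mapsto z-\tau_\p$ becomes the identification $\PP(F_\p)\cong T_\p$ through which the $p$-adic $L$-function is defined. With $\infty$ as base-point, this gives an exact formula in the completed group ring:
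\begin{equation}\label{introformula}
\Lp=\sum_{i=1}^k\,[y_i]\int_{\PP(F_S)}\prod_{\p\in S}\big([z_\p-\tau_\p]-1\big)\,\dd\mu_i(z).
\end{equation}
The ideles $y_i$ and measures $\mu_i$ come from evaluating a cocycle on a cycle, and the same ones compute $\mathrm{Q}_A^\chi$. Theorem \ref{thmA} follows because the integrand lies in $I^r$ and
\[
\frac{z-\tau_\p}{z-\bar\tau_\p}\equiv(z-\tau_\p)^2\pmod{F_\p^\times}.
\]

\subsection{Relation to earlier work}
The proof in \cite{FG} stays in group (co)homology to the end, so each intermediate object has to be equivariant. It rests on three lemmas:
\begin{itemize}
\item[($i$)] a connecting homomorphism identifies invariant functions modulo constants on a homogeneous space with characters (\cite{FG}, Lemma 5.1);
\item[($ii$)] that homomorphism is computed on the plectic integrand, using a second matrix model of the quaternion algebra and the Skolem--Noether theorem (\cite{FG}, Lemma 5.2);
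\item[($iii$)] modulo $I^{r+1}$, the homology class of the universal character is an $r$-fold cup product capped with a twisted fundamental class (\cite{FG}, Lemma 5.5).
\end{itemize}
We evaluate the cocycle on the cycle first, after which no equivariance is required. The connecting homomorphism, the cup products and the factorization of a homology class are then not needed. The local input is reduced to the fact that a M\"obius transformation fixing $0$ and $\infty$ is a scaling. From \cite{FG} we take only definitions.

The elementary ingredients have precedents. For $F=\Q$, $r=1$ and $E$ imaginary, the derivative was computed by a change of variables between the torus and the projective line in \cite{BD98} and \cite{BDIS}; see also (\cite{IS}, Section 9) and (\cite{Mas}, Section 7). That computation is the model for ours. The linear form $a-b\tau$ appears as an integrand in \cite{BD07}. Replacing a local character $\chi_\p$ by $\chi_\p-1$ is the idea underlying ($iii$) and its predecessors (\cite{DS}, Section 3) and (\cite{BG}, Proposition 3.6). The explanation of the factor $2$ is that of (\cite{FG}, Remark 5.3).

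Theorem \ref{thmA} is applied in \cite{FGpoly} to the algebraicity of plectic points. Hern\'andez and Molina \cite{HM}, who also work with cap products of fundamental classes, extended it to sets $S$ containing split primes and primes of good reduction. We do not treat that extension.

\section{Notations and setup}\label{setup}

For a discrete set $Y$ and an abelian group $N$, we write $C(Y,N)$ for the functions $Y\to N$ and $C_c(Y,N)$ for those of finite support. A subscript $S$ indicates a product over the primes in $S$, and a superscript $S$ the omission of those primes.

\medskip
\noindent\textbf{The arithmetic data.}
Fix a quadratic extension of number fields $E/F$, a rational prime $p$, and a set $S$ of $r$ primes of $F$ above $p$, all inert in $E$. For $\p\in S$ let $\sigma_\p$ be the conjugation of $E_\p/F_\p$. Let $A_{/F}$ be a modular elliptic curve whose conductor $\mathfrak{f}_A$ is unramified in $E$ and is a product of pairwise coprime ideals $\prod_{\p\in S}\p$, $\n^+$ and $\n^-$. Here $\n^+$ is a product of split primes and $\n^-$ a square-free product of inert primes. We assume that there is a quaternion algebra $B/F$ ramified exactly at the divisors of $\n^-$ and at the real places that do not split in $E$. Let $q$ be the number of remaining archimedean places.

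\medskip
\noindent\textbf{The torus.}
Fix an embedding $\psi\colon E\hookrightarrow B$. It makes $T=E^\times/F^\times$ an algebraic subgroup of $G=B^\times/F^\times$. For $\p\in S$ we identify $G_\p=G(F_\p)$ with $\PGL_2(F_\p)$, so that $T_\p=T(F_\p)$ acts on $\PP(F_\p)\subset\PP(E_\p)$. Let $K^S\subset G(\A^{S,\infty})$ be the compact open subgroup attached to an Eichler order of level $\n^+$. Its preimage under $\psi$ is $U(\cc)^S$, where $U(\cc)\subset T(\A^\infty)$ comes from the order of $E$ of some conductor $\cc$, assumed prime to $\mathfrak{f}_A$. Let $G(F)^+$ and $T(F)^+$ be the subgroups of elements of totally positive norm, and put
\[
\Gamma:=T(F)^+,\qquad Y:=T(\A^{S,\infty})/U(\cc)^S=T(\A^\infty)/U(\cc).
\]
The two descriptions of the discrete group $Y$ agree because the primes of $S$ are inert and do not divide $\cc$.

\medskip
\noindent\textbf{The group ring.}
The Artin map $\rec\colon T_S\times Y\to\G_{\cc,S}$ is a continuous surjection whose kernel is the closure of the diagonal image of $\Gamma$. It identifies the finite group $\G_\cc$ with $\G_{\cc,S}/\rec(T_S)=\Gamma\backslash Y$. Set
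\[
\Lambda:=\Z_p\llbracket\G_{\cc,S}\rrbracket,\qquad I:=\ker\big(\Lambda\to\Z_p[\G_\cc]\big).
\]
For $a\in T_S\times Y$ let $[a]\in\Lambda^\times$ be the group-like element $\rec(a)$. Then $[t]\equiv1\pmod I$ for $t\in T_S$. Since $T_S$ is a compact abelian $p$-adic Lie group, so is $\G_{\cc,S}$, and hence $\Lambda$ is a compact Noetherian ring. In particular its ideals are closed, and each $I^n/I^{n+1}$ is a finitely generated $\Z_p[\G_\cc]$-module with the $p$-adic topology. For a character $\chi\colon\G_\cc\to\Qbar^\times$, the symbol $\otimes_\chi\Qbar$ denotes the tensor product over $\Z[\G_\cc]$, with $g$ acting on $\Qbar$ by $\chi(g)$.

\medskip
\noindent\textbf{The derivative of the Artin map.}
For $\p\in S$ the map
\[
\drec_\p\colon E_\p^\times\too T_\p\too I/I^2,\qquad a\longmapsto[a]-1
\]
is a homomorphism, because $([a]-1)([b]-1)\in I^2$. It extends to the $p$-adic completion $\widehat{E}_\p^\times$, a finitely generated $\Z_p$-module. Multiplying these extensions gives the $\Z_p$-linear map
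\[
\drec_S\colon\ES:=\bigotimes_{\p\in S}\widehat{E}_\p^\times\too I^r/I^{r+1},
\]
where the tensor product is over $\Z_p$. We use the same name for the induced map $\ES\otimes_\Z\Qbar\to I^r/I^{r+1}\otimes_\chi\Qbar$. In \cite{FG} the group $\widehat{E}_\p^\times$ is taken modulo torsion, which does not change $\ES\otimes_\Z\Qbar$.

\section{Plectic p-adic invariants}

\subsection{p-adic integration}
Let $\St_\p$ be the module of locally constant functions $\PP(F_\p)\to\Z$ modulo constants, and put
\[
\M:=\Hom_\Z\Big(\bigotimes_{\p\in S}\St_\p,\ \Z_p\Big).
\]
Thus $\M$ consists of the $\Z_p$-valued measures on $\PP(F_S)$ that vanish on every compact open box $\prod_\p U_\p$ having a full side $U_\p=\PP(F_\p)$. The group $G_\p$ acts on $\M$ by push-forward, twisted by $(-1)^{\operatorname{ord}_\p\det}$ when the reduction of $A$ at $\p$ is non-split. The twist is trivial on $T_\p$, as $E_\p/F_\p$ is unramified.

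Let $\mu\in\M$, let $N$ be a profinite $\Z_p$-module, and let $f\colon\PP(F_S)\to N$ be continuous. Modulo an open submodule of $N$, the function $f$ is constant on the boxes of a finite partition and its integral is a finite sum. These sums are compatible and define $\int f\,\dd\mu\in N$. For $N=\ES$ this is the multiplicative integral of (\cite{FG}, Section 4.1). Two properties are inherited from the finite sums:
\begin{itemize}
\item[(I1)] integration commutes with continuous $\Z_p$-linear maps $N\to N'$;
\item[(I2)] if $f$ is independent of one of the variables $z_\p$, then $\int f\,\dd\mu=0$.
\end{itemize}
For (I2), choose all the boxes to have full $\p$-side.

\subsection{Torus action}
The torus $T_\p$ has two fixed points $\tau_\p$ and $\bar\tau_\p=\sigma_\p(\tau_\p)$ on $\PP(E_\p)$, both in $E_\p\setminus F_\p$. As in (\cite{FG}, Section 4.1), they are labelled so that $t\in T_\p$ has derivative $t^{1-\sigma_\p}$ at $\tau_\p$. The $F_\p$-linear isomorphism $F_\p^2\to E_\p$, $(a,b)\mapsto a-b\tau_\p$, induces a homeomorphism
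\[
u_\p\colon\PP(F_\p)\too T_\p,\qquad u_\p(z)=z-\tau_\p,\quad u_\p(\infty)=1.
\]
The plectic integrand is the continuous function
\[
w_\p\colon\PP(F_\p)\too E_\p^\times,\qquad w_\p(z):=\frac{z-\tau_\p}{z-\bar\tau_\p}=u_\p(z)^{1-\sigma_\p}.
\]

\begin{lemma}\label{torus}
For $t\in T_\p$ and $z\in\PP(F_\p)$ we have $w_\p(tz)=t^{1-\sigma_\p}w_\p(z)$ and $u_\p(tz)=t\,u_\p(z)$.
\end{lemma}
\begin{proof}
In the coordinate $(z-\tau_\p)/(z-\bar\tau_\p)$ on $\PP(E_\p)$, the M\"obius transformation $t$ fixes $0$ and $\infty$. It is therefore multiplication by its derivative at $0$, which is $t^{1-\sigma_\p}$. The second identity follows from the first because $1-\sigma_\p\colon T_\p\to E_\p^\times$ is injective.
\end{proof}

\subsection{Cap products}
The global input consists of two classes
\[
\kappa\in\HH^q\big(\Gamma,C(Y,\M)\big),\qquad\vartheta\in\HH_q\big(\Gamma,C_c(Y,\Z)\big),
\]
where $\Gamma$ acts on functions by $(\gamma\phi)(y)=\gamma\cdot\phi(\gamma^{-1}y)$. The class $\kappa$ is the restriction along $\psi$ of the Hecke eigenclass
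\[
c_{A,\epsilon}^S\in\HH^q\big(G(F)^+,C(G(\A^{S,\infty})/K^S,\M)\big)
\]
attached to $A$ and a character $\epsilon\colon\pi_0(G_\infty)\to\{\pm1\}$ in (\cite{FG}, Section 3.3). The class $\vartheta$ is the fundamental class of the torus (\cite{FG}, Section 4.2), with coefficients pulled back from $T(\A^\infty)/U(\OO_F)$ to $Y$. No property of either class will be used: what follows is valid for any two elements of these groups.

Let $N$ be an abelian group. By an \emph{invariant family} we mean a collection $\lambda=(\lambda_y)_{y\in Y}$ of additive maps $\lambda_y\colon\M\to N$ with $\lambda_{\gamma y}(\gamma\mu)=\lambda_y(\mu)$ for all $\gamma\in\Gamma$. Such a family defines a $\Gamma$-invariant pairing
\[
C(Y,\M)\times C_c(Y,\Z)\too N,\qquad\langle\phi,f\rangle_\lambda=\sum_{y\in Y}f(y)\,\lambda_y\big(\phi(y)\big),
\]
and hence a cap product $\kappa\cap_\lambda\vartheta\in N$.

\begin{lemma}\label{finite}
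There are $y_1,\dots,y_k\in Y$ and $\mu_1,\dots,\mu_k\in\M$ such that, for every $N$ and every invariant family $\lambda$,
\[
\kappa\cap_\lambda\vartheta=\sum_{i=1}^k\lambda_{y_i}(\mu_i).
\]
\end{lemma}
\begin{proof}
Let $P_\bullet$ be the bar resolution of $\Gamma$. Represent $\kappa$ by a cocycle $\phi\colon P_q\to C(Y,\M)$, and $\vartheta$ by a cycle in $P_q\otimes_\Gamma C_c(Y,\Z)$. The characteristic functions $\mathbf{1}_y$ span $C_c(Y,\Z)$, so the cycle is a finite sum $\sum_ib_i\otimes\mathbf{1}_{y_i}$. The cap product of classes of equal degree is the value of the cocycle on the cycle (\cite{Bro}, Section V.3), namely $\sum_i\langle\phi(b_i),\mathbf{1}_{y_i}\rangle_\lambda$. Take $\mu_i=\phi(b_i)(y_i)$. (A different sign convention for cap products changes all the $\mu_i$ by one sign, depending only on $q$.)
\end{proof}

\noindent We fix these $y_i$ and $\mu_i$ from now on.

\subsection{Plectic invariants}
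View a character $\chi\colon\G_\cc\to\Qbar^\times$ as a $\Gamma$-invariant function on $Y$, and set
\[
\lambda^\chi_y(\mu):=\Big(\int\bigotimes_{\p\in S}w_\p(z_\p)\,\dd\mu(z)\Big)\otimes\chi(y)\ \in\ \ES\otimes_\Z\Qbar.
\]
By Lemma \ref{torus}, translation by an element of $T_\p$ adds to the integrand a function independent of $z_\p$. By (I2), the family $\lambda^\chi$ is therefore invariant.

\begin{definition}\label{defQ}
For $\chi_\infty=\epsilon$, the \emph{plectic $p$-adic invariant} is $\mathrm{Q}_A^\chi:=\kappa\cap_{\lambda^\chi}\vartheta$.
\end{definition}

\noindent This is the element $(\Psi_S^\diamond)^*(c_{A,\epsilon}^S)\cap\vartheta_\chi$ of (\cite{FG}, Section 4.2). Indeed, there one integrates $\otimes_\p w_\p$ against the coefficients of $\kappa$, multiplies the coefficients of $\vartheta$ by $\chi$, and pairs the results by summing over $Y$. The composite of these operations is $\langle\,,\rangle_{\lambda^\chi}$.

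\section{Anticyclotomic p-adic L-functions}

\subsection{Construction of the p-adic L-function}
Put $u=\prod_\p u_\p\colon\PP(F_S)\to T_S$ and choose a base-point $x\in\PP(F_S)$. By Lemma \ref{torus}, for each $z\in\PP(F_S)$ there is a unique $\iota_x(z)\in T_S$ carrying $x$ to $z$, namely
\begin{equation}\label{iota}
\iota_x(z)=u(x)^{-1}u(z).
\end{equation}
Set
\[
\lambda^x_y(\mu):=[y]\int[\iota_x(z)]\,\dd\mu(z)\ \in\ \Lambda.
\]
Replacing $(y,\mu)$ by $(\gamma y,\gamma\mu)$ multiplies this by the Artin symbol of the principal idele $\gamma\in\Gamma$, which is trivial. So $\lambda^x$ is an invariant family.

\begin{definition}\label{defL}
The \emph{anticyclotomic $p$-adic $L$-function} is $\Lp:=\kappa\cap_{\lambda^x}\vartheta$.
\end{definition}

\noindent This is the element $\iota_x^*(c_{A,\epsilon}^S)\cap\widetilde{\Theta}_{\chi_\cc}$ of (\cite{FG}, Definition 5.7). Indeed, there one transports the coefficients of $\kappa$ to $T_S$ by $\iota_x$, multiplies the coefficients of $\vartheta$ by the universal character $(t,y)\mapsto[t][y]$, and pairs the results by integrating over $T_S$ and summing over $Y$. The composite is $\langle\,,\rangle_{\lambda^x}$.

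\subsection{The p-adic Gross--Zagier formula}
For $\xi\in I^r$ we write $\partial^r\xi$ for its class in $I^r/I^{r+1}$, and $\chi(\partial^r\xi)$ for $\partial^r\xi\otimes1\in I^r/I^{r+1}\otimes_\chi\Qbar$.

\begin{theorem}\label{GZ}
We have $\Lp\in I^r$, and every character $\chi\colon\G_\cc\to\Qbar^\times$ with $\chi_\infty=\epsilon$ satisfies
\[
2^r\cdot\chi\big(\partial^r\Lp\big)=\drec_S\big(\mathrm{Q}_A^\chi\big)\qquad\text{in }I^r/I^{r+1}\otimes_\chi\Qbar.
\]
\end{theorem}
\begin{proof}
Expanding $\prod_\p([u_\p(z_\p)]-1)$ gives $[u(z)]$ plus terms that each omit a variable, and those terms integrate to zero by (I2). Hence Lemma \ref{finite} and \eqref{iota} yield
\begin{equation}\label{exact}
\Lp=[u(x)]^{-1}\sum_{i=1}^k\,[y_i]\int\prod_{\p\in S}\big([u_\p(z_\p)]-1\big)\,\dd\mu_i(z).
\end{equation}
The integrand takes values in the closed ideal $I^r$, so $\Lp\in I^r$. Reducing modulo $I^{r+1}$ by (I1), and using $[u(x)]\equiv1\pmod I$, we get
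\begin{equation}\label{integral}
\partial^r\Lp=\sum_{i=1}^k\,[y_i]\int\prod_{\p\in S}\drec_\p\big(u_\p(z_\p)\big)\,\dd\mu_i(z).
\end{equation}
For $a\in E_\p^\times$ we have $a^{1-\sigma_\p}=a^2/a^{1+\sigma_\p}\equiv a^2$ modulo $F_\p^\times$. Thus $2\drec_\p(u_\p(z_\p))=\drec_\p(w_\p(z_\p))$. Multiplying \eqref{integral} by $2^r$ and applying (I1) to $\drec_S$ gives
\[
2^r\cdot\partial^r\Lp=\sum_{i=1}^k\,[y_i]\cdot\drec_S\Big(\int\bigotimes_{\p\in S}w_\p(z_\p)\,\dd\mu_i(z)\Big).
\]
On $I^r/I^{r+1}\otimes_\chi\Qbar$ the element $[y_i]$ acts as $\chi(y_i)$. The right-hand side therefore maps to $\drec_S\big(\sum_i\lambda^\chi_{y_i}(\mu_i)\big)$, which equals $\drec_S(\mathrm{Q}_A^\chi)$ by Lemma \ref{finite}.
\end{proof}

\begin{remark}
For $x=(\infty,\dots,\infty)$, equation \eqref{exact} is formula \eqref{introformula} of the introduction. Equation \eqref{integral} shows that $\partial^r\Lp$ does not depend on $x$. It holds in $I^r/I^{r+1}$ itself and involves no factor $2^r$, so it determines the leading term integrally, also for $p=2$.
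\end{remark}

\end{document}
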